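\documentclass[a4paper]{amsart}
\usepackage[hmargin=26mm,vmargin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label=\alph*\upshape),nolistsep}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathscr H}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathbf m}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\hU}{\widehat U}
\DeclareMathOperator{\Tr}{Tr}
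\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\title{Twisted centers of cyclotomic quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An admissible automorphism $\sigma$ of a quiver acts on the associated cyclotomic quiver Hecke algebras. We prove that their $\sigma$-twisted cocenters are free over every commutative ring, for every quiver without loops and all $\sigma$-invariant cyclotomic parameters. The graded ranks are the coefficients of a quotient of two Kirillov--Reshetikhin sums attached to the folded Cartan matrix. Hence the dimension of the $\sigma$-twisted center depends neither on the field nor on the parameters. We also express all twisted traces as iterated residues. For Dynkin quivers in characteristic zero, we show that the twisted cocenters realize the local Weyl modules of the current algebras of types $B$, $C$, $F$ and $G$.
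\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cyclotomic Hecke algebra $\HH_{r,p,n}$ of type $G(r,p,n)$ is the fixed point subalgebra of an automorphism of order $p$ of an Ariki--Koike algebra $\HH_{r,n}$. Its center is therefore controlled by twisted centers. For an automorphism $\sigma$ of an algebra $A$, put $[g,h]_\sigma:=gh-h\sigma(g)$ and
\[
Z^\sigma(A):=\{z\in A\mid zh=\sigma(h)z\ \text{ for all }h\in A\},\qquad \Tr^\sigma(A):=A/[A,A]_\sigma .
\]
These are the \emph{twisted center} and the \emph{twisted cocenter}. If $A$ is a symmetric algebra over a field, they are dual to each other. Hu and Wang \cite{HW} computed the twisted centers of $\HH_{r,n}$ in the semisimple case, using seminormal bases. They conjectured that the dimensions do not change in the non-semisimple case, as Hu and Shi \cite{HS} had shown for the ordinary center.

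By Brundan and Kleshchev \cite{BK} and Rostam \cite{Ro}, $\HH_{r,n}$ is a cyclotomic quiver Hecke algebra and its automorphism comes from the quiver. So the question makes sense for any quiver with an automorphism, where in general there is no semisimple case to compare with. We answer it in this generality for admissible automorphisms.

Let $\Gamma$ be a finite quiver without loops, with vertex set $I$ and $h_{ij}$ arrows from $i$ to $j$. Put $\bar h_{ij}=h_{ij}+h_{ji}$, $Q_{ii}=0$, and $Q_{ij}(x,y)=(x-y)^{h_{ij}}(y-x)^{h_{ji}}$ for $i\ne j$. Let $\kk$ be a commutative ring.

\begin{dfn}[\cite{KL,Rou}]
The quiver Hecke algebra $R_n$ is generated over $\kk$ by orthogonal idempotents $e(\nu)$, $\nu\in I^n$, with sum $1$, by commuting elements $y_1,\dots,y_n$ which commute with the $e(\nu)$, and by $\tau_1,\dots,\tau_{n-1}$, subject to
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad \tau_k\tau_l=\tau_l\tau_k\ \ (|k-l|>1),\qquad \tau_k^2e(\nu)=Q_{\nu_k\nu_{k+1}}(y_k,y_{k+1})e(\nu),\\
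(\tau_ky_l-y_{s_k(l)}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)=\delta_{\nu_k,\nu_{k+2}}\frac{Q_{\nu_k\nu_{k+1}}(y_k,y_{k+1})-Q_{\nu_k\nu_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}e(\nu).
\end{gather*}
It is the direct sum of algebras $R_\beta$, where $\beta\in\bigoplus_i\N\alpha_i$ has height $n$. Given monic polynomials $\bP=(P_i)_{i\in I}$ of degrees $\Lambda_i$, the cyclotomic quotient $R^\bP_\beta$ is defined by $P_{\nu_1}(y_1)e(\nu)=0$. If $P_i=z^{\Lambda_i}$ for all $i$, we write $R^\Lambda_\beta$; this algebra is graded, with $\deg y_k=2$.
\end{dfn}

Throughout, $\sigma$ is a permutation of $I$ with $h_{\sigma i,\sigma j}=h_{ij}$ which is \emph{admissible}: no arrow joins two vertices of the same orbit. We assume $P_{\sigma i}=P_i$. Then $\sigma$ acts on the algebras above by $e(\nu)\mapsto e(\sigma\nu)$, fixing all $y_k$ and $\tau_k$. For orbits $o\neq o'$ and $i\in o$, put
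\[
\alpha_o:=\sum_{j\in o}\alpha_j,\qquad P_o:=P_i,\qquad\Lambda_o:=\Lambda_i,\qquad c_{oo'}:=\sum_{j\in o'}\bar h_{ij}.
\]
The \emph{folded Cartan matrix} has diagonal entries $2$ and off-diagonal entries $-c_{oo'}$. Every symmetrizable generalized Cartan matrix arises in this way \cite[Chapter 14]{Lu}.

Let $\blam=(\lambda^{(o)})_o$ be a multipartition indexed by the orbits, of weight $|\blam|:=\sum_o|\lambda^{(o)}|\alpha_o$. A part $a$ of $\lambda^{(o)}$ is called a \emph{string} of type $(o,a)$. Let $m_s=m_{o,a}$ be the number of strings of type $s=(o,a)$. Put
\[
\kappa\bigl((o,a),(o,b)\bigr):=2\min(a,b),\qquad \kappa\bigl((o,a),(o',b)\bigr):=-\min(a\,c_{o'o},\,b\,c_{oo'})\quad(o\ne o').
\]
With $(v^{-1})_m:=\prod_{k=1}^m(1-v^{-k})$, define $w_{\Lambda,\beta}(v)\in\Z((v^{-1}))$ by
\begin{equation}\label{N}
N_\Lambda:=\sum_\blam\frac{v^{\sum_{o,a}\Lambda_om_{o,a}-\frac12\sum_{s,s'}\kappa(s,s')m_sm_{s'}}}{\prod_s(v^{-1})_{m_s}}\,e^{|\blam|},\qquad \frac{N_\Lambda}{N_0}=\sum_\beta w_{\Lambda,\beta}(v)\,e^\beta .
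\end{equation}
Sums of this kind go back to Kirillov and Reshetikhin \cite{KR}; see \cite{HKOTY}. In graded ranks, $v^d$ stands for degree $2d$. Our first main result is the following.

\begin{thm}\label{main1}
Let $\kk$ be any commutative ring and let $\beta$ be $\sigma$-invariant. Then $w_{\Lambda,\beta}(v)\in\N[v]$, and $\Tr^\sigma(R^\bP_\beta)$ is a free $\kk$-module of rank $w_{\Lambda,\beta}(1)$. The graded rank of $\Tr^\sigma(R_\beta^\Lambda)$ is $w_{\Lambda,\beta}(v)$.
\end{thm}

\begin{cor}\label{centers}
Over any field, $\dim Z^\sigma(R^\bP_\beta)=w_{\Lambda,\beta}(1)$. The graded dimension of $Z^\sigma(R^\Lambda_\beta)$ is $v^{(\Lambda,\beta)-(\beta,\beta)/2}\,w_{\Lambda,\beta}(v^{-1})$.
\end{cor}

The second main result takes the place of the seminormal description of twisted centers.

\begin{thm}\label{main2}
Over any commutative ring, every linear form on $\Tr^\sigma(R^\bP_\beta)$ is a linear combination of the residue functionals $\phi_{\blam,g}$ of Definition \ref{residue}.
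\end{thm}

The third main result identifies the twisted cocenters for Dynkin quivers. Folding turns $A_{2n-1}$, $D_{n+1}$, $E_6$ and $D_4$ into $B_n$, $C_n$, $F_4$ and $G_2$.

\begin{thm}\label{main3}
Let $\Gamma$ be a Dynkin quiver and let $\kk=\mathbb C$. Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be the simple Lie algebra with $\langle h_o,\alpha_{o'}\rangle=-c_{oo'}$ for $o\neq o'$, and let $\lambda=\sum_o\Lambda_o\omega_o$. Then $\bigoplus_n\Tr^\sigma(R_n)\cong U(\mathfrak n^-[t])$, and $\bigoplus_\beta\Tr^\sigma(R_\beta^\Lambda)$ is isomorphic, as a graded $\mathfrak n^-[t]$-module, to the local Weyl module $W(\lambda)$ of $\mathfrak g[t]$.
\end{thm}

By \cite{Na,LNSSS}, the graded character of $W(\lambda)$ is the Macdonald polynomial $P_\lambda(x;v,0)$. So in the non-simply-laced types the coefficients of these polynomials are graded dimensions of twisted cocenters.

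The closest earlier results concern $\sigma=1$. In that case Theorem \ref{main3} is due to Shan, Varagnolo and Vasserot \cite{SVV} and to Beliakova, Habiro, Lauda and Webster \cite{BHLW}, and \eqref{N} is a form of Hausel's formula \cite{Ha} for the Betti numbers of quiver varieties. Hu, Mathas, Shi and Webster \cite{HMSW} recently identified the cohomology of these varieties with the Jucys--Murphy center over any field, and with the full center in affine type $A$ in most characteristics. For $\sigma\ne1$, Lusztig \cite{Lu} and McNamara \cite{Mc} studied twisted Grothendieck groups. Apart from \cite{HW}, we know of no earlier work on the twisted centers themselves.

The proof has two parts. We first find a presentation of the Hopf algebra $U=\bigoplus_n\Tr^\sigma(R_n)$. This uses cyclic shifts of permutations, in the manner of Geck--Pfeiffer and He \cite{He}. We then invert the variables $y_k$ and compute the character of an induced module. The filtration used there is that of Feigin and Stoyanovsky \cite{FS}, developed in \cite{Ge,AK}; we need a version valid in every characteristic. A related use of principal subspaces as enveloping algebras appears in \cite{DM}.

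Admissibility is essential to our argument. For $\HH_{r,p,n}$ it means $q^p\ne1$, and we do not treat the remaining case of the conjecture in \cite{HW}.

Section 2 fixes notation. Section 3 gives the presentation of $U$. Section 4 proves an upper bound for the induced module. In Section 5 we show that the bound is attained and deduce Theorems \ref{main1} and \ref{main2}. Section 6 contains the proof of Theorem \ref{main3} and the application to $\HH_{r,p,n}$.

\section{Preliminaries}

This section collects some facts on twisted traces and symmetric polynomials. From now on, degree means half of the usual degree, so that $\deg y_k=1$.

Since $[gg',h]_\sigma=[g,g'h]_\sigma+[g',h\sigma(g)]_\sigma$, the module $[A,A]_\sigma$ is spanned by the $[g,h]_\sigma$ with $g$ in a set of generators of $A$. Twisted cocenters commute with base change and with tensor products.

Let $M$ be a finitely generated projective right $A$-module. A map $f:M\to M$ with $f(xa)=f(x)\sigma(a)$ has a Hattori--Stallings trace in $\Tr^\sigma(A)$. This trace is additive along $f$-stable filtrations with projective layers. Now let $M$ be an $(A',A)$-bimodule with a compatible action of $\sigma$. Sending $x\in A'$ to the trace of $x\circ\sigma$ on $M$ defines a map $\Tr^\sigma(A')\to\Tr^\sigma(A)$, and tensor products of bimodules give composites of such maps.

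Let $\PP_n\subset R_n$ be generated by the $y_k$ and the $e(\nu)$. After choosing reduced expressions, $R_n=\bigoplus_{w\in\Sn_n}\tau_w\PP_n$ \cite{KL,Rou}. Modulo terms of smaller length, $\tau_w\PP_n=\PP_n\tau_w$ does not depend on the choice, and the products corresponding to non-reduced words vanish. Each $R_\beta^\bP$ is a finitely generated $\kk$-module \cite[\S4]{KK}.

Let $\Sym_a$ be the ring of symmetric polynomials in $y_1,\dots,y_a$. For a monic polynomial $P\in A[z]$ over a commutative ring $A$, let
\[
I_a(P)\subset A\otimes\Sym_a
\]
be the ideal generated by the coefficients of the remainder of $P(z)$ on division by $\prod_k(z-y_k)$. It is the smallest ideal modulo which this product divides $P$.

\begin{lem}\label{color}
Let $P=\prod_kP^{[k]}$ be a finite product of monic polynomials, and let $\chi$ assign an index $k$ to each of $1,\dots,a$. Put $\Delta_\chi=\prod_{i<j,\ \chi(i)=\chi(j)}(y_i-y_j)$. Then $\Delta_\chi I_a(P)$ lies in the ideal of $A[y_1,\dots,y_a]$ generated by the elements $P^{[\chi(i)]}(y_i)$.
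\end{lem}

\begin{proof}
Let $\mathfrak r_k$ be generated by the coefficients of the remainder of $P^{[k]}$ on division by $\prod_{\chi(i)=k}(z-y_i)$. Then $I_a(P)\subset\sum_k\mathfrak r_k$. This remainder takes the value $P^{[k]}(y_i)$ at $y_i$ when $\chi(i)=k$. Cramer's rule now shows that $\Delta_\chi\mathfrak r_k$ lies in the stated ideal.
\end{proof}

\section{The twisted cocenter of the quiver Hecke algebra}

In this section $\kk$ is any commutative ring. Our aim is a presentation of
\[
U:=\bigoplus_{n\ge0}U_n,\qquad U_n:=\Tr^\sigma(R_n).
\]
The summand $U_\beta$ vanishes unless $\beta=\sum_on_o\alpha_o$. In that case $R_\beta$ is finite over its central subalgebra $Z_\beta=\bigotimes_o\bigotimes_{i\in o}\Sym_{n_o}$. So $U_\beta$ is a finitely generated module over
\[
S_\beta:=\Tr^\sigma(Z_\beta)=\bigotimes_o\Sym_{n_o}.
\]
The inclusions $R_k\otimes R_{n-k}\subset R_n$ define a product on $U$. Viewing $R_n$ as a free right $R_k\otimes R_{n-k}$-module defines a coproduct $\Delta$. Both are linear over $S_\beta$.

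\begin{lem}
$U$ is a connected graded Hopf algebra.
\end{lem}

\begin{proof}
Associativity and coassociativity follow from transitivity of induction and restriction. As an $(R_l\otimes R_{n-l},R_k\otimes R_{n-k})$-bimodule, $R_n$ has the Mackey filtration \cite[Proposition 2.18]{KL}. Its layers are
\[
(R_l\otimes R_{n-l})\otimes_{R_{k_1}\otimes R_{k_2}\otimes R_{k_3}\otimes R_{k_4}}(R_k\otimes R_{n-k}),\qquad k_1+k_2=l,\quad k_1+k_3=k,
\]
with the two middle factors interchanged on the right. Each layer is generated by an element $\tau_w$, and $\sigma$ fixes $\tau_w$. Additivity of traces gives $\Delta(xx')=\Delta(x)\Delta(x')$. A connected graded bialgebra has an antipode.
\end{proof}

Let $U_o:=\bigoplus_aU_{a\alpha_o}$, with augmentation ideal $U_o^+$. Denote the antipode by $S$.

\begin{lem}\label{rankone}
\begin{enumerate}
\item $U_{a\alpha_o}\cong\Sym_a$. The product $\Sym_a\otimes\Sym_b\to\Sym_{a+b}$ is the sum over $\Sn_{a+b}/(\Sn_a\times\Sn_b)$, the coproduct is given by the inclusions $\Sym_{a+b}\subset\Sym_a\otimes\Sym_b$, and $S=(-1)^a$ on $\Sym_a$.
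\item Let $P_i\in A[z]$, $i\in o$, be monic. The elements $P_{\nu_1}(y_1)e(\nu)$ generate the same ideal of $A\otimes R_{a\alpha_o}$ as the central ideals $I_a(P_i)$, where $I_a(P_i)$ is formed in the $i$th factor of $Z_{a\alpha_o}$.
\end{enumerate}
\end{lem}

\begin{proof}
There are no arrows inside $o$. So $R_{a\alpha_o}$ is the endomorphism algebra of its polynomial representation $\Pol_a=\bigoplus_\nu\kk[y]e(\nu)$, which is free over $Z_{a\alpha_o}=\Sym_a^{\otimes|o|}$. This Morita equivalence respects $\sigma$ and gives the isomorphism in a).

The element $x\otimes x'$ acts through the summand $\Pol_a\otimes\Pol_b$ of $\Pol_{a+b}$. Hence the product is the twisted trace map from $Z_{a\alpha_o}\otimes Z_{b\alpha_o}$ to $Z_{(a+b)\alpha_o}$. As $\sigma$ permutes the $|o|$ tensor factors cyclically, this is the ordinary trace from $\Sym_a\otimes\Sym_b$ to $\Sym_{a+b}$, that is, symmetrization.

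The inverse equivalence is given by the dual of $\Pol_a$. The product over $i\in o$ of the longest divided differences defines a $\sigma$-invariant perfect pairing on $\Pol_a$, for which the generators are self-adjoint. So the dual is again $\Pol_a$, with generators acting in the same way. Since $\Pol_{a+b}$ restricts to $\Pol_a\otimes\Pol_b$, the coproduct is as claimed. The formula for $S$ follows.

For b), an ideal of a matrix algebra is generated by the matrix entries of its generators. If $\nu_1=i$, then $\kk[y]e(\nu)$ is free over $Z_{a\alpha_o}[y_1]\cong Z_{a\alpha_o}[z]/\prod_k(z-y_{i,k})$. So the entries of $P_i(y_1)e(\nu)$ generate $I_a(P_i)$.
\end{proof}

We next leave the first strand open. For $n\geq1$ put
\[
H_n:=R_n/[1\otimes R_{n-1},R_n]_\sigma,\qquad H:=\bigoplus_{n\geq1}H_n .
\]
This is a right $U$-module. If $x=e(\nu')xe(\nu)$ has non-zero class in $H$, then $\nu_k=\sigma\nu'_k$ for all $k\ge2$. Consequently $\nu_1$ and $\nu_1'$ lie in the same orbit. Let $H_o$ be the analogue of $H$ for the subquiver $o$.

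\begin{lem}\label{markov}
The natural map $\bigoplus_oH_o\otimes_{U_o}U\to H$ is an isomorphism. The class of $e(\nu')xe(\nu)$ lies in the summand indexed by the orbit of $\nu_1$.
\end{lem}

\begin{proof}
The basis of $R_n$ gives an isomorphism of $R_{n-1}$-bimodules
\[
(R_1\otimes R_{n-1})\oplus(R_{n-1}\otimes_{R_{n-2}}R_{n-1})\cong R_n,
\]
where $x\otimes x'$ in the second summand maps to $(1\otimes x)\tau_1(1\otimes x')$; see \cite[\S3]{KK}. Taking twisted coinvariants gives $H_n\cong(R_1\otimes U_{n-1})\oplus H_{n-1}$. By iteration, $H$ is a free $U$-module on the classes of $\tau_1\cdots\tau_{k-1}\bigl(1^{\otimes k-1}\otimes y^re(i)\bigr)$, with $k\ge1$, $r\geq0$ and $i\in I$. In such a class only one idempotent $e(\nu)$ survives, and all its entries lie in the orbit of $i$. Comparing with the same basis of $H_o$ proves the lemma.
\end{proof}

In particular the subalgebras $U_o$ generate $U$. Put $I_o(P):=\bigoplus_{a\ge1}I_a(P)\subset U_o^+$.

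\begin{cor}\label{cyc}
$\bigoplus_\beta\Tr^\sigma(R^\bP_\beta)=U/\sum_oI_o(P_o)U$. Moreover, the ideal generated by the $e(\nu)$ with $\nu_1\in o$ has image $U_o^+U$ in $U$.
\end{cor}

\begin{proof}
Let $C=\sum_\nu P_{\nu_1}(y_1)e(\nu)$. Since $gCh\equiv Ch\sigma(g)$, the ideal generated by $C$ has the same image as $CH=\bigoplus_oCH_o\otimes_{U_o}U$. Now use Lemma \ref{rankone}. The second statement is proved in the same way.
\end{proof}

Let $\FF$ be the free product of the Hopf algebras $U_o$. For $o\ne o'$ and $a,b\ge1$, write $w_1,\dots,w_b$ for the variables of $U_{b\alpha_{o'}}$, and put
\[
D_b(z):=\prod_{l=1}^b(z-w_l)^{c_{oo'}},\qquad
\ad:U_{b\alpha_{o'}}\otimes U_{a\alpha_o}\to\FF,\quad Y\otimes x\mapsto\sum S(x_{(1)})\,Y\,x_{(2)} .
\]
We call the elements of $\ad\bigl(I_a(D_b)\bigr)$ \emph{Serre elements}.

\begin{thm}\label{presentation}
The kernel of $\FF\to U$ is the ideal generated by the Serre elements.
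\end{thm}

We need a lemma on permutations. Part a) is a special case of He's results on partial conjugation \cite{He}. Let $n\geq 2$ and let $G\subset\Sn_n$ be the subgroup fixing $1$ and $2$. A \emph{move} replaces $w=uu'$ by $u'u$, where $\ell(w)=\ell(u)+\ell(u')$ and one of $u,u'$ lies in $G$. Moves do not increase length, and those that preserve length are reversible. Call $w$ \emph{special} if it is increasing on $\{3,\dots,n\}$ and fixes no point of this set.

\begin{lem}\label{moves}
\begin{enumerate}
\item Moves take any $w$ to a special element, or into $\Sn_k\times\Sn_{n-k}$ for some $2\le k<n$.
\item Let $w$ be special, and suppose that $ws_1$ is not an $n$-cycle. Then for some $1\le l\le n/2$, length-preserving moves take $w$ to one of
\begin{equation}\label{finger}
s_1s_2\cdots s_l\,\gamma\,s_l\cdots s_2,\qquad s_2\cdots s_l\,\gamma\,s_l\cdots s_2s_1,
\end{equation}
where $\gamma=s_1\cdots s_{l-1}s_{l+1}\cdots s_{n-1}$, and that expression is reduced.
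\end{enumerate}
\end{lem}

\begin{proof}
a) We may assume that no sequence of moves shortens $w$. Write $w=w_1u$, with $u\in G$ and $w_1$ minimal in $wG$. We may also assume that no sequence of moves lengthens $w_1$. For a simple reflection $s$, either $sw_1$ is again minimal in its coset, or $sw_1=w_1s'$ with $s'\in G$ simple. Apply this to the letters of $u$ in $uw_1$, and iterate. It follows that the letters of $u$ lie in a set $\Sigma\subset G$ of simple reflections normalized by $w_1$.

The points moved by $\Sigma$ form a $w_1$-stable subset of $\{3,\dots,n\}$. As $w_1$ is increasing there, it fixes each of them. If $w_1$ fixes $j\geq3$, then it fixes $j,\dots,n$. So either $w=w_1$ is special, or $w\in\Sn_{j-1}\times\Sn_{n-j+1}$, where $j\ge3$ is the least such fixed point.

b) We have $\{w(1),w(2)\}=\{t,n\}$ for some $t<n$. Then $w(k)=k-2$ for $3\le k\le t+1$, and $w(k)=k-1$ for $k\geq t+2$. So every cycle of $w$, and of $ws_1$, meets $\{1,2\}$. Let $A$ and $B$ be the lengths of the cycles of $ws_1$ through $1$ and $2$. These cycles are distinct in exactly two cases:
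\begin{itemize}
\item $w(2)=t$ is odd, and then $A=(t+1)/2\le B$;
\item $w(1)=t$ is even, and then $B=t/2<A$.
\end{itemize}
Thus $(A,B)$ determines $w$, and $\ell(w)=n+2l-3$ with $l=\min(A,B)$.

One of the words \eqref{finger} defines an element $w'$ for which $w's_1$ has the same pair $(A,B)$. So $w'$ is $G$-conjugate to $w$. By a), moves take $w'$ to a special element, which must be $w$. The word has $n+2l-3$ letters. Hence it is reduced and these moves preserve length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentation}]
Let $\pi_o:\FF\to U_o$ be the projection that kills $U^+_{o'}$ for all $o'\ne o$. Put $\Pi_o(u)=\sum S(\pi_ou_{(1)})u_{(2)}$. This map descends to $U$, and
\begin{equation}\label{Pi}
\Pi_o(U_o^+\FF)=0,\qquad \Pi_o(Yx)=\ad(Y\otimes x)\quad(Y\in U^+_{o'},\ x\in U_o).
\end{equation}
Let $E_l=\tau_l\cdots\tau_1\tau_1\cdots\tau_l$. If $\nu_1,\dots,\nu_l\in o'$ and $\nu_{l+1}\in o$, then
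\[
E_le(\nu)=\pm\prod_{k\le l}(y_{l+1}-y_k)^{\bar h_{\nu_k\nu_{l+1}}}e(\nu).
\]
Take $l=b|o'|$. By Lemma \ref{rankone}, these elements generate an ideal of $R_{b\alpha_{o'}}\otimes R_{a\alpha_o}$ whose image in $U_{b\alpha_{o'}}\otimes U_{a\alpha_o}$ is $I_a(D_b)$. On the other hand, $E_le(\nu)$ factors through an idempotent whose first entry lies in $o$. By Corollary \ref{cyc}, multiplication maps $I_a(D_b)$ into $U_o^+U$. Applying $\Pi_o$ shows that the Serre elements vanish in $U$.

For the converse fix $n\ge 2$. Let $\bar U$ be the quotient of $\FF$ by the ideal generated by the part of the kernel of height less than $n$. This is a Hopf algebra, and $\bar U_k=U_k$ for $k<n$. Let $\mathcal K$ be the kernel of $\bar U_\beta\to U_\beta$, where $\beta$ has height $n$. We must show that $\mathcal K$ is spanned by images of Serre elements. We may assume that $\beta$ involves at least two orbits. The elements of $\mathcal K$ are primitive and are killed by each $\pi_o$. So
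\begin{equation}\label{fixed}
\Pi_o(\rho)=\rho\qquad\text{for all }\rho\in\mathcal K\text{ and all }o .
\end{equation}

By Lemma \ref{markov}, the maps $H_o\to U_o^+$ define a surjection $\mu:R_n\to H_n\to\bar U_n$ which lifts the projection to $U_n$. Hence $\mathcal K$ is spanned by the elements $\mu([g,x]_\sigma)$ of weight $\beta$, with $g\in R_1\otimes1$ or $g=\tau_1$. In the first case we may take $x=e(\nu')xe(\nu)$ and $g=y_1$ or $g=e(i)\otimes1$. Then $\mu([g,x]_\sigma)\in U_o^+\bar U$, where $\nu_1\in o$. It vanishes by \eqref{Pi} and \eqref{fixed}.

It remains to consider $\rho(x):=\mu(\tau_1x-x\tau_1)$ for $x\in R_\beta$. The map $\rho$ kills twisted commutators with $1\otimes1\otimes R_{n-2}$. It also kills $R_k\otimes R_{n-k}$ for $2\le k<n$, because $\bar U_k=U_k$. We show by induction on $\ell(w)$ that $\rho(x)$ is a combination of Serre elements for $x\in\tau_w\PP_n$.

Modulo these commutators and shorter terms, a move from $w$ to $w'$ takes $\tau_w\PP_n$ into $\tau_{w'}\PP_n$. By Lemma \ref{moves}, we may assume that $w$ is special. If $\rho(x)\ne0$ for some $x\in\tau_w\PP_ne(\nu)$, then the orbit of the label is constant along each cycle of $ws_1$. So $ws_1$ is not an $n$-cycle, and we may assume that $w$ is one of the words \eqref{finger}. Modulo shorter terms we can then take
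\[
x=\tau_1\tau_2\cdots\tau_l\,g\,\tau_l\cdots\tau_2\qquad\text{or}\qquad x=\tau_2\cdots\tau_l\,g\,\tau_l\cdots\tau_2\tau_1,\qquad g\in\tau_\gamma\PP_ne(\nu)\subset R_l\otimes R_{n-l}.
\]
Here $\nu_1,\dots,\nu_l$ lie in one orbit $o'$, and $\nu_{l+1},\dots,\nu_n$ lie in another orbit $o$.

In the first case $\mu(x\tau_1)\in U_o^+\bar U$. Moving $\tau_l\cdots\tau_2$ to the left gives $\mu(\tau_1x)=\mu(E_lg)$. This is zero unless the two factors have weights of the form $b\alpha_{o'}$ and $a\alpha_o$, and then it lies in the image of $I_a(D_b)$ under multiplication. By \eqref{Pi} and \eqref{fixed}, $\rho(x)=\Pi_o\mu(E_lg)$ is a Serre element. The second case is symmetric, with $gE_l$ in place of $E_lg$.
\end{proof}

\section{The induced module}

In this section $\kk=K$ is a field and $P_o=z^{\Lambda_o}$. We induce the right $U$-module $W_\Lambda:=\bigoplus_\beta\Tr^\sigma(R^\Lambda_\beta)$ to a larger algebra and bound the character of the result.

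Let $\theta$ act on $U_\beta$ by the product of all the variables of $S_\beta$. It is an endomorphism of the Hopf algebra $U$. Inverting it gives a Hopf algebra $\hU$, in which $\hU_{a\alpha_o}$ is the ring of symmetric Laurent polynomials. Theorem \ref{presentation} holds for $\hU$, with Laurent polynomials throughout. Put
\[
V_\Lambda:=W_\Lambda\otimes_U\hU=\hU\Big/\sum_oI_o(z^{\Lambda_o})\hU ,
\]
and let $\one\in V_\Lambda$ be the image of $1$.

\begin{lem}\label{free}
The map $W_\Lambda\to V_\Lambda$ is injective, and $V_\Lambda\cong W_\Lambda\otimes V_0$ as vector spaces graded by weight and degree.
\end{lem}

\begin{proof}
We first show that $\theta$ is injective. We may assume that $K$ is infinite. The $S_\beta$-module $U_\beta$ has finitely many associated primes. Each contains $\prod_k(y_k-c)$ for only finitely many $c\in K$. So this product is a non-zero-divisor for some $c$. The substitution $y_k\mapsto y_k+c$ is an automorphism of $R_\beta$ commuting with $\sigma$, so $\theta$ is a non-zero-divisor too.

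A connected graded Hopf algebra is free over any graded Hopf subalgebra \cite[Theorem 4.4]{MM}. Thus $\hU\cong U\otimes V_0$ as a left $U$-module, since $V_0=K\otimes_U\hU$. Both claims follow.
\end{proof}

Write $V=V_\Lambda$. Let $\mm_\gamma\in\hU_{a\alpha_o}$ be the monomial symmetric Laurent polynomial with exponents $\gamma\in\Z^a$.

\begin{lem}\label{smooth}
Given $u\in V$, $o$ and $a$, we have $u\,\mm_\gamma=0$ whenever $\max\gamma$ is large enough.
\end{lem}

\begin{proof}
We claim that the image of $\theta^{-N}U_\beta$ in $V$ is finite-dimensional. Since $\theta^{\Lambda_o}U_o^+\subset I_o(z^{\Lambda_o})$, this image is a quotient of $U/\sum_o(\theta^{\Lambda_o+N}U_o^+)U$. The ideal $(\theta^{M}U_o^+)U_o$ contains every $\mm_\gamma\in U_o$ with $\max\gamma\geq M$. So it contains $I_b(z^{M'})$ for all $b$ up to the height of $\beta$, once $M'$ is large. The image is therefore a quotient of the twisted cocenter of a cyclotomic quotient of $R_\beta$, which proves the claim.

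Hence $u\,U_{b\alpha_o}$ is finite-dimensional for each $b$, and $u$ is killed by its elements of large degree. Finally $\mm_\gamma=\mm_{\gamma^+}\mm_{\gamma^-}$ in $\hU_o$, where $\gamma^+$ and $\gamma^-$ consist of the non-negative and the negative entries.
\end{proof}

So infinite linear combinations of the $\mm_\gamma$ of a fixed degree act on $V$, and only finitely many terms contribute on each vector. For a series $f(y)$, let $x_o(f):=\sum_af(y_1)\cdots f(y_a)$. By Lemma \ref{rankone}, $x_o(f)$ is group-like and $x_o(f+f')=x_o(f)x_o(f')$. Put $\delta_z=\sum_{r\in\Z}y^rz^{-r-1}$. Let $\delta_z^+$ and $\delta_z^-$ be its parts with $r\ge0$ and $r<0$, and put
\[
X^\pm:=x_o(s\delta_z^\pm),\qquad \sum_as^aX_{o,a}(z):=x_o(s\delta_z)=X^+X^- .
\]
For $u\in V$, each coefficient of $s$ in $uX^+$ is a Laurent polynomial in $z$. Hence $uX_{o,a}(z)\in V((z))$.

\begin{lem}\label{local}
We have $z^{\Lambda_o}\one X_{o,a}(z)\in V[[z]]$. The series $X_{o,a}(z)$ and $X_{o,b}(w)$ commute. For $o\neq o'$,
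\[
(z-w)^{-\kappa((o,a),(o',b))}\,[X_{o,a}(z),X_{o',b}(w)]=0\quad\text{on }V.
\]
\end{lem}

\begin{proof}
The coefficients of $s^a$ in $X^+$ and in $(X^-)^{-1}$ are the expansions of $\prod_k(z-y_k)^{-1}$ at $z=\infty$ and at $z=0$. After multiplication by a monic $P(z)$, both are congruent modulo $I_a(P)$ to the same polynomial in $z$. Taking $P=z^{\Lambda_o}$ gives the first claim. The second holds because $\hU_o$ is commutative.

Now take $P=D_b$ and $Y\in\hU_{b\alpha_{o'}}$, and put $Y'=D_b(z)Y$. The Serre relations give
\[
(X^+)^{-1}Y'X^+=X^-Y'(X^-)^{-1}=:T\in\hU[z][[s]].
\]
So $uY'X^+X^-=uX^+TX^-=uX^+X^-Y'$ for all $u\in V$. By Lemma \ref{smooth} this remains true when $Y$ is a coefficient of $X_{o',b}(w)$. Since $D_b(z)X_{o',b}(w)=(z-w)^{bc_{oo'}}X_{o',b}(w)$, the commutator is killed by $(z-w)^{bc_{oo'}}$. By symmetry it is also killed by $(z-w)^{ac_{o'o}}$.
\end{proof}

Fix a total order on the orbits. List the strings of $\blam$ as $s_k=(o_k,a_k)$, $1\le k\le m$, with $o_1\le\dots\le o_m$, and put
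\[
\Omega_\blam:=\prod_kz_k^{-\Lambda_{o_k}}\prod_{k<l}(z_k-z_l)^{\kappa(s_k,s_l)}.
\]
Let $\mathcal A_\blam$ be the ring of polynomials in $z_1,\dots,z_m$ that are symmetric in the variables of strings of the same type. For a homogeneous linear form $\phi$ on the weight space $V_\beta$, and $|\blam|=\beta$, put
\[
G_\blam(\phi):=\phi\bigl(\one\,X_{s_1}(z_1)\cdots X_{s_m}(z_m)\bigr).
\]
Order multipartitions of weight $\beta$ by dominance in each component.

\begin{prop}\label{upper}
\begin{enumerate}
\item If $G_\blam(\phi)=0$ for all $\blam$, then $\phi=0$.
\item If $G_\bmu(\phi)=0$ for all $\bmu\rhd\blam$, then $G_\blam(\phi)$ is the expansion in $|z_1|\ll\dots\ll|z_m|$ of an element of $\mathcal A_\blam\Omega_\blam$.
\item $\ch V_\Lambda\le N_\Lambda$ coefficientwise.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply $G_\blam(\phi)$ by $\prod_kz_k^{\Lambda_{o_k}}$ and by $(z_k-z_l)^{-\kappa(s_k,s_l)}$ for all $k<l$ with $o_k\ne o_l$. By Lemma \ref{local}, the result does not depend on the order of the factors $X_{s_k}(z_k)$. Putting any one factor first shows that no negative power of its variable occurs. The result is homogeneous, so it is a polynomial. Thus $G_\blam(\phi)$ is the expansion of a rational function, and reordering the factors only changes the domain of expansion.

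We use the following observation twice. Let $u\in V$ be homogeneous, and let $\psi(x)=\phi(u\,x\,u')$ for $x\in\hU_{n\alpha_o}$, where $u'$ is a homogeneous operator on $V$. By Lemma \ref{smooth}, $\psi$ kills all but finitely many $\mm_\gamma$. So $\psi(x_o(f))$ is a polynomial in finitely many coefficients of $f$, and this polynomial determines $\psi$.

a) Let $V'\subset V$ be spanned by the coefficients of all products $\one X_{s_1}(z_1)\cdots X_{s_m}(z_m)$, in any order. It suffices to show that $V'$ is stable under each $\hU_o$. Take $u\in V'$ homogeneous, $u'=1$, and any homogeneous $\phi$ that kills $V'$. Then $\psi(x_o(f))$ vanishes for $f=\sum_{k=1}^Mt_k\delta_{z_k}$, with $t_k$ and $z_k$ indeterminates and $M$ arbitrary. By the Vandermonde determinant, any $M$ consecutive coefficients of this $f$ are algebraically independent. So $\psi=0$.

b) Take two strings $(o,a)$ and $(o,b)$ of $\blam$ with $a\ge b$, and call their variables $z$ and $w$. We must show divisibility by $(z-w)^{2b}$. Put these two strings first. Take $u=\one$ and $n=a+b$, and let $u'$ be a coefficient of the product of the remaining factors. Consider
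\[
\Psi:=\psi\bigl(x_o(\xi\delta_z+\eta\delta_w)\bigr)=\sum_{a'+b'=n}\xi^{a'}\eta^{b'}\psi\bigl(X_{o,a'}(z)X_{o,b'}(w)\bigr).
\]
By hypothesis, the terms with $\max(a',b')>a$ vanish. So $(\xi\eta)^b$ divides $\Psi$. Put $\epsilon=w-z$, $s=\xi+\eta$ and $t=\epsilon\eta$. Then
\[
\xi\delta_z+\eta\delta_w=s\,\delta_z+t\,\frac{\delta_w-\delta_z}{\epsilon},
\]
and the last fraction has coefficients in $A=K[z^{\pm1},w^{\pm1}]$. Hence $\Psi\in A[s,t]$. Over $A[\epsilon^{-1}]$ it is divisible by $t^b(\epsilon s-t)^b=\epsilon^{2b}(\xi\eta)^b$. This divisor is monic in $t$ up to sign, so the quotient lies in $A[s,t]$. Therefore $\epsilon^{2b}$ divides $\Psi$, as required.

c) Refine dominance to a total order. By a) and b), the space of forms of degree $d$ on $V_\beta$ has a filtration whose layers embed in the spaces $\mathcal A_\blam\Omega_\blam$. The function $G_\blam(\phi)$ has degree $-d-\sum_ka_k$. Since $\kappa(s_k,s_k)=2a_k$, the equation $G_\blam(\phi)=g\,\Omega_\blam$ forces
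\[
d=\sum_k\Lambda_{o_k}-\frac12\sum_{k,l}\kappa(s_k,s_l)-\deg g .
\]
Summing over a homogeneous basis of $\mathcal A_\blam$ gives the term of $\blam$ in \eqref{N}.
\end{proof}

\section{Residue functionals}

In this section we construct enough twisted traces to attain the bound of Proposition \ref{upper}. Let $B$ be the polynomial ring over $\Z$ on the non-leading coefficients of the $P_o$, graded so that each $P_o(z)$ is homogeneous. We work over $B$, with these universal polynomials $P_o$.

For $o\ne o'$ and $k,l\geq1$, put
\[
\mu_{oo'}(k,l):=\frac{c_{oo'}}{|o'|}\cdot\operatorname{length}\Bigl(\bigl[(k-1)|o|,\,k|o|\bigr]\cap\bigl[(l-1)|o'|,\,l|o'|\bigr]\Bigr).
\]
The number $|o|c_{oo'}=|o'|c_{o'o}$ is divisible by $\operatorname{lcm}(|o|,|o'|)$, and the length is divisible by $\gcd(|o|,|o'|)$. So $\mu_{oo'}(k,l)=\mu_{o'o}(l,k)$ is an integer. Moreover
\begin{equation}\label{sums}
\sum_{k\ge1}\mu_{oo'}(k,l)=c_{oo'},\qquad\sum_{k\le a,\ l\le b}\mu_{oo'}(k,l)=-\kappa\bigl((o,a),(o',b)\bigr).
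\end{equation}

Let $|\blam|=\beta=\sum_on_o\alpha_o$, and let $n_{o,k}$ be the length of the $k$th column of $\lambda^{(o)}$. Take variables $y_{o,i}$, $1\le i\le n_o$. A \emph{coloring} $\chi$ assigns a positive integer to each variable, so that $n_{o,k}$ of the variables $y_{o,i}$ receive $k$. For a homogeneous $g\in\bigotimes_{o,k}\Sym_{n_{o,k}}$ with integer coefficients, let $g_\chi$ be its value on the color classes. Put $F:=\sum_\chi F_\chi$, where
\[
F_\chi:=g_\chi\prod_{\chi(o,i)=1}\frac1{P_o(y_{o,i})}\ \prod_{\substack{i<j\\\chi(o,i)=\chi(o,j)}}(y_{o,i}-y_{o,j})^2\prod_{\substack{o<o'\\ i,j}}(y_{o,i}-y_{o',j})^{-\mu_{oo'}(\chi(o,i),\chi(o',j))}.
\]
The function $F$ is symmetric in the variables of each orbit, and it has no poles on the diagonals between them.

\begin{dfn}\label{residue}
Let $f_k\in\hU_{a_k\alpha_{o_k}}$, with $\sum_ka_k\alpha_{o_k}=\beta$. Divide the variables into blocks, the $k$th block consisting of $a_k$ variables of the orbit $o_k$, and evaluate $f_k$ on the $k$th block. Put
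\[
\phi_{\blam,g}(f_1\cdots f_m):=\frac1{a_1!\cdots a_m!}\Res\,(f_1\cdots f_mF).
\]
Here each $P_o(y)^{-1}$ is expanded at $y=\infty$, the variables of each block are taken to be much smaller than those of later blocks, and $\Res$ is the coefficient of $\prod y_{o,i}^{-1}$.
\end{dfn}

By homogeneity, each value can be computed modulo the elements of $B$ of large degree. Modulo these, $P_o(y)^{-1}$ is a Laurent polynomial.

\begin{lem}\label{trace}
The formula defines a $B$-linear map $\hU_\beta\to B$ which kills $\sum_oI_o(P_o)\hU$.
\end{lem}

\begin{proof}
By the symmetry of $F$, the formula is compatible with multiplying adjacent factors from the same orbit. So it defines a form on the free product of the $\hU_o$.

For integrality, collect the colorings that differ by permutations inside the blocks. Each color class of size $a$ in a block then contributes an operation $h\mapsto\frac1{a!}\Res(\Delta^2h)$, with $h$ symmetric and $\Delta$ the Vandermonde determinant. This equals $\Res(y_1^{a-1}y_2^{a-2}\cdots y_{a-1}\Delta h)$, so it preserves integrality.

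Next consider $u\ad(f)u'$, where $f\in I_a(D_b)$ involves variables $y_1,\dots,y_a$ of the orbit $o$ and $w_1,\dots,w_b$ of the orbit $o'$. By Lemma \ref{rankone}, $\ad(f)$ is an alternating sum over the number of $y_i$ placed before the $w_l$. So, up to a constant, the value is computed by applying
\[
\prod_{i=1}^a\bigl(\iota_{y_i\gg w}-\iota_{y_i\ll w}\bigr),
\]
where $\iota$ denotes expansion in the indicated domain. Fix $\chi$ and extract coefficients in all the other variables. Then $F_\chi$ contributes
\begin{equation}\label{shape}
\frac{h\,\Delta_\chi^2}{\prod_iP^{[\chi(i)]}(y_i)},\qquad P^{[k]}(z)=\prod_l(z-w_l)^{\mu_{oo'}(k,\chi(w_l))},
\end{equation}
with $h$ a Laurent polynomial in $y$ and $w$. By \eqref{sums}, $\prod_kP^{[k]}=D_b$. By Lemma \ref{color}, $f\Delta_\chi$ is a sum of terms, each divisible by some $P^{[\chi(i)]}(y_i)$. For such a term the two expansions in $y_i$ agree. So the value is $0$, and by Theorem \ref{presentation} the form descends to $\hU$.

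Finally let $f_1\in I_a(P_o)$. Extracting coefficients in the later blocks gives an expression of the same shape as \eqref{shape}. Now $h$ is a polynomial, $P^{[1]}=P_o$, and $P^{[k]}=1$ for $k>1$. By Lemma \ref{color}, its product with $f_1$ is a sum of terms, each polynomial in some $y_i$. So the residue vanishes.
\end{proof}

\begin{prop}\label{lower}
Let $K$ be a field and specialize $P_o$ to $z^{\Lambda_o}$. Then the $\phi_{\blam,g}$ span the graded dual of $V_\Lambda$, and $\ch V_\Lambda=N_\Lambda$.
\end{prop}

\begin{proof}
We compute over $\Z$ and then pass to $K$. Let $\bmu$ have strings $(o_k,a_k)$. Then $G_\bmu(\phi_{\blam,g})$ is obtained from $F/\prod_ka_k!$ by setting the $a_k$ variables of the $k$th string equal to $z_k$. A coloring contributes only if the variables within each string have distinct colors. For each $o$, this requires a $0$--$1$ matrix with row sums $\mu^{(o)}$ and column sums $(n_{o,k})_k$. Such a matrix exists only if $\mu^{(o)}\unlhd\lambda^{(o)}$. So $G_\bmu(\phi_{\blam,g})=0$ unless $\bmu\unlhd\blam$.

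For $\bmu=\blam$ the matrix is unique: a string of length $a$ receives the colors $1,\dots,a$. There are $\prod_ka_k!$ such colorings, and they contribute equally. By \eqref{sums},
\[
G_\blam(\phi_{\blam,g})=\bar g\,\Omega_\blam ,
\]
where $\bar g$ is obtained by evaluating the factor $\Sym_{n_{o,k}}$ on the strings of the orbit $o$ of length at least $k$.

The map $g\mapsto\bar g$ is onto $\mathcal A_\blam$. Indeed, its image contains the coefficients of $\prod(1+tz_j)$ taken over these strings, for each $k$. Dividing two consecutive products gives the elementary symmetric functions in the strings of length exactly $k$. So all the embeddings in the proof of Proposition \ref{upper}c) are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By Lemma \ref{free} and Proposition \ref{lower}, $\ch W_\Lambda=N_\Lambda/N_0$ over every field. The space $W_\Lambda$ is finite-dimensional in each weight and lies in non-negative degrees. So $w_{\Lambda,\beta}\in\N[v]$.

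Let $M=\Tr^\sigma(R^\bP_\beta)$, formed over $B$. It is a finitely generated graded $B$-module. Its quotient by the elements of $B$ of positive degree has graded dimension $w_{\Lambda,\beta}(v)$ over every prime field. So this quotient is a free abelian group. Lift a homogeneous basis to elements $u_1,\dots,u_d$, which generate $M$ by Nakayama's lemma.

By Corollary \ref{cyc} and Lemma \ref{trace}, the $\phi_{\blam,g}$ define homogeneous $B$-linear forms on $M$. By Lemma \ref{free} and Proposition \ref{lower}, the vectors $(\phi_{\blam,g}(u_j))_j\in B^d$ span $K^d$ after specialization to any prime field $K$. By Nakayama's lemma again, they span $B^d$. Hence the $u_j$ form a basis of $M$, and the $\phi_{\blam,g}$ span its dual. Every pair $(\kk,\bP)$ is a specialization of the universal one, and both theorems follow by base change.
\end{proof}

\begin{proof}[Proof of Corollary \ref{centers}]
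Over a field, $R^\bP_\beta$ is a symmetric algebra. For $R^\Lambda_\beta$ the symmetrizing form is homogeneous, of degree $(\beta,\beta)-2(\Lambda,\beta)$ in the usual grading \cite[Proposition 3.10]{SVV}. The form identifies $Z^\sigma$ with the dual of $\Tr^\sigma$, as in \cite[\S5]{HW}.
\end{proof}

\section{Weyl modules and Hecke algebras of type $G(r,p,n)$}

We now specialize to Dynkin quivers and to the quivers of Ariki--Koike algebras. The local Weyl module $W(\lambda)$ is generated by a vector of weight $\lambda$ which is killed by $\mathfrak n^+[t]$, by $t\mathfrak h[t]$ and by the elements $f_o^{\Lambda_o+1}$ \cite{CP}. We pass from right to left modules by the anti-automorphism of $U(\mathfrak n^-[t])$ that fixes each $f_o\otimes t^r$.

\begin{proof}[Proof of Theorem \ref{main3}]
In characteristic zero, $U_o$ is the polynomial algebra on the primitive elements $x_{o,r}=y^r$, $r\geq0$. Consider the map $\FF\to U(\mathfrak n^-[t])$ with $x_{o,r}\mapsto f_o\otimes t^r$. Under the adjoint action of $f_o\otimes\mathbb C[t]$, the space $f_{o'}\otimes\mathbb C[t]$ generates $L(c_{oo'})\otimes\mathbb C[t]$, where $L(c)$ is the simple $\mathfrak{sl}_2$-module of dimension $c+1$. So the image of $\ad(f)$ depends only on the specializations of $f$ in which each $y_i$ equals some $w_l$, and each $w_l$ is used at most $c_{oo'}$ times. These specializations kill $I_a(D_b)$. Hence we get a surjection $U\to U(\mathfrak n^-[t])$.

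Since $\min(c_{oo'},c_{o'o})\le1$, the Serre relations with $b=1$ imply the following relations in $U$:
\begin{enumerate}[label=(L\arabic*)]
\item $[x_{o,r},x_{o',s}]$ depends only on $r+s$, and vanishes if $o=o'$;
\item $[x_{o,r_0},[x_{o,r_1},\dots,[x_{o,r_c},x_{o',s}]\cdots]]=0$ for $o\ne o'$ and $c=c_{oo'}$.
\end{enumerate}
Let $\mathfrak l$ be the Lie algebra with this presentation. To prove $U\cong U(\mathfrak n^-[t])$, it suffices to show that $\mathfrak l$ and $\mathfrak n^-[t]$ have the same character.

Fix $o$. The ideal $\mathfrak l'$ generated by the $x_{o',s}$ with $o'\neq o$ is a quotient of the free Lie algebra on $\bigoplus_{o'\ne o}L(c_{oo'})\otimes\mathbb C[t]$, on which $\mathfrak{sl}_2[t]$ acts. The kernel is the $f_o[t]$-stable ideal generated by the remaining relations. These are the relations not involving $o$, and those of type (L2) with $x_{o,s}$ innermost and $c\geq1$. Their span is stable under $h_o[t]$. The algebra $e_o[t]$ kills those of the first kind, and it maps those of the second kind into the ideal generated by the $[x_{o',r},x_{o',s}]$. So the kernel is stable under $\mathfrak{sl}_2[t]$, and $\mathfrak l'$ is a locally finite $\mathfrak{sl}_2$-module.

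Hence $\mathfrak l_\beta$ and $\mathfrak l_{s_o\beta}$ have the same graded dimension whenever $\beta$ is positive and not a multiple of $\alpha_o$. The same holds for $\mathfrak n^-[t]$. In finite type every positive $\beta$ is lowered by some $s_o$, so the two characters agree by induction on the height.

By the PBW theorem, $W(\lambda)=U(\mathfrak n^-[t])/\sum_oU(\mathfrak n^-[t])J_o$. Here $J_o\subset U_o$ is the annihilator of the generator of the Weyl module of $\mathfrak{sl}_2[t]$ of highest weight $m=\Lambda_o$. That module has dimension $2^m$, and it is the fiber at $0$ of the symmetric tensors in $(\mathbb C^2\otimes\mathbb C[t])^{\otimes m}$ \cite{CP,FL}. An element $f\in\Sym_a$ acts on the highest vector through its values on the $a$-element subsets of $\{t_1,\dots,t_m\}$. These values vanish on $I_a(\prod_k(z-t_k))$, so $I_o(z^m)\subset J_o$. Also $\Sym_a/I_a(z^m)$ is the cohomology of a Grassmannian and has dimension $\binom ma$. Therefore $I_o(z^m)=J_o$, and Corollary \ref{cyc} completes the proof.
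\end{proof}

Finally, let $K$ be a field containing a primitive $p$th root of unity $\varepsilon$, let $q\in K\setminus\{0,1\}$, and let $r=pd$. Let $\HH_{r,n}$ have Hecke parameter $q$ and cyclotomic parameters $\varepsilon^jQ_c$, for $1\le j\le p$ and $1\le c\le d$, where each $Q_c$ is a power of $q$. Let $\varsigma$ be the automorphism with $T_0\mapsto\varepsilon T_0$ which fixes the other generators.

\begin{cor}
Let $\varepsilon^k$ have order $m$, and suppose that $q^m\ne1$. Then $\dim Z^{\varsigma^k}(\HH_{r,n})$ is the number of $(r/m)$-multipartitions of $n/m$, which is zero unless $m$ divides $n$. In particular, if $q^p\neq1$, the conjecture of \cite[\S5]{HW} holds for these parameters.
\end{cor}

\begin{proof}
By \cite{Ro}, $\HH_{r,n}\cong\bigoplus_\beta R_\beta^\Lambda$ for the quiver with vertices $\varepsilon^jq^i$ in which $x$ is joined to $qx$ by an arrow. Only finitely many vertices play a role. The isomorphism can be chosen so that $\varsigma^k$ corresponds to multiplication of the vertices by a primitive $m$th root of unity. This action is free, and it is admissible because $q^m\ne1$.

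The folded Cartan matrix is that of the quiver with vertices $x^m$ in which $x^m$ is joined to $q^mx^m$. The folded weight has level $r/m$. Apply Corollary \ref{centers} to both quivers, the second with the trivial automorphism. It shows that $Z^{\varsigma^k}(\HH_{r,n})$ has the same dimension as the center of an Ariki--Koike algebra $\HH_{r/m,n/m}$ with parameter $q^m$. That dimension is the number of multipartitions \cite{HS}, and this is also the semisimple value found in \cite{HW}. By \cite[\S5]{HW}, the statement for all $k$ implies the statement for the center of $\HH_{r,p,n}$.
\end{proof}

\begin{rem}
If an orbit contains an arrow, then $R_{a\alpha_o}$ is no longer a matrix algebra over its center, and Lemma \ref{rankone} fails. We expect Theorem \ref{main1} to remain true, with $\kappa((o,a),(o,b))=(2-c_{oo})\min(a,b)$ and $c_{oo}=\sum_{j\in o}\bar h_{ij}$. We have not proved this.
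\end{rem}

\begin{thebibliography}{HKOTY}

\bibitem[AK]{AK} E. Ardonne and R. Kedem, Fusion products of Kirillov--Reshetikhin modules and fermionic multiplicity formulas, J. Algebra 308 (2007).

\bibitem[BHLW]{BHLW} A. Beliakova, K. Habiro, A. Lauda and B. Webster, Current algebras and categorified quantum groups, J. London Math. Soc. 95 (2017).

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, Invent. Math. 178 (2009).

\bibitem[CP]{CP} V. Chari and A. Pressley, Weyl modules for classical and quantum affine algebras, Represent. Theory 5 (2001).

\bibitem[DM]{DM} V. Dotsenko and S. Mozgovoy, DT invariants from vertex algebras, arXiv:2108.10338.

\bibitem[FL]{FL} B. Feigin and S. Loktev, Multi-dimensional Weyl modules and symmetric functions, Comm. Math. Phys. 251 (2004).

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, Funct. Anal. Appl. 28 (1994).

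\bibitem[Ge]{Ge} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, J. Pure Appl. Algebra 112 (1996).

\bibitem[HKOTY]{HKOTY} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Y. Yamada, Remarks on fermionic formula, Contemp. Math. 248 (1999).

\bibitem[Ha]{Ha} T. Hausel, Kac's conjecture from Nakajima quiver varieties, Invent. Math. 181 (2010).

\bibitem[He]{He} X. He, Minimal length elements in some double cosets of Coxeter groups, Adv. Math. 215 (2007).

\bibitem[HMSW]{HMSW} J. Hu, A. Mathas, L. Shi and B. Webster, The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties, arXiv:2610.25101.

\bibitem[HS]{HS} J. Hu and L. Shi, On the cocenter of the cyclotomic Hecke algebra of type $G(r,1,n)$, arXiv:2211.07069.

\bibitem[HW]{HW} J. Hu and S. Wang, Seminormal basis for the cyclotomic Hecke algebra of type $G(r,p,n)$, arXiv:2410.13158.

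\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras, Invent. Math. 190 (2012).

\bibitem[KL]{KL} M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups I, Represent. Theory 13 (2009).

\bibitem[KR]{KR} A. Kirillov and N. Reshetikhin, Representations of Yangians and multiplicities of occurrence of the irreducible components of the tensor product of representations of simple Lie algebras, J. Soviet Math. 52 (1990).

\bibitem[LNSSS]{LNSSS} C. Lenart, S. Naito, D. Sagaki, A. Schilling and M. Shimozono, A uniform model for Kirillov--Reshetikhin crystals II, Int. Math. Res. Not. (2017).

\bibitem[Lu]{Lu} G. Lusztig, Introduction to quantum groups, Birkh\"auser, 1993.

\bibitem[Mc]{Mc} P. McNamara, Folding KLR algebras, J. London Math. Soc. 100 (2019).

\bibitem[MM]{MM} J. Milnor and J. Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965).

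\bibitem[Na]{Na} K. Naoi, Weyl modules, Demazure modules and finite-dimensional representations of non-simply laced type, Adv. Math. 229 (2012).

\bibitem[Ro]{Ro} S. Rostam, Cyclotomic quiver Hecke algebras and Hecke algebra of $G(r,p,n)$, arXiv:1609.08908.

\bibitem[Rou]{Rou} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\bibitem[SVV]{SVV} P. Shan, M. Varagnolo and E. Vasserot, On the center of quiver Hecke algebras, Duke Math. J. 166 (2017).

\end{thebibliography}

\end{document}
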